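\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RO}{RO}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{54A25, 54A35, 54D20, 54D30, 54E52, 54G12}
\keywords{$\Delta$-space, countably compact space, pseudocompact space, resolvable space, $Q$-space}

\title[Compactness properties and $\Delta$-spaces]{Countably compact, pseudocompact and Lindel\"of $\Delta$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
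In a $\Delta$-space, every decreasing sequence of sets with no common point can be
expanded to a sequence of open sets with no common point. Juh\'asz, van Mill, Soukup and
Szentmikl\'ossy showed that countably compact $T_3$ $\Delta$-spaces are compact.
We obtain the following.

\begin{itemize}
\item All countably compact $\Delta$-spaces are compact, with no separation axiom assumed.
\item In ZFC, every crowded pseudocompact space is $\omega_1$-resolvable. Hence the isolated
points are dense in every pseudocompact $\Delta$-space. The existence of a non-scattered
pseudocompact $\Delta$-space is equiconsistent with that of a measurable cardinal.
\item Modulo large cardinals, ZFC + CH does not decide whether there is a hereditarily
Lindel\"of $T_3$ $\Delta$-space of cardinality $\mf c$.
\end{itemize}

The resolvability theorem proves a conjecture of these four authors and answers a question
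of Comfort and Garc\'ia-Ferreira. We also answer, modulo large cardinals, a question of Balogh
on Lindel\"of $Q$-spaces.
\end{abstract}

\maketitle

\section{Introduction}

We call $X$ a $\Delta$-space, and write $X \in \Delta$, if whenever
$A_0 \supset A_1 \supset \cdots$ are subsets of $X$ with $\bigcap_n A_n = \emptyset$,
we can find open sets $U_n \supset A_n$ with $\bigcap_n U_n = \emptyset$.
By a theorem of K\k{a}kol and Leiderman \cite{KL0}, among Tychonoff spaces these are exactly
the ones for which $C_p(X)$ is distinguished.

Our starting point is the paper \cite{JMSS} of Juh\'asz, van Mill, Soukup and Szentmikl\'ossy.
Its main theorem says that countably compact $T_3$ $\Delta$-spaces are compact. In Section 2 we
remove the separation axiom from it and weaken the other hypothesis, $X \in \Delta$, as well.
Section 3 deals with pseudocompact spaces and contains our principal result,
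Theorem \ref{tm:res}, which proves the conjecture made in \cite{JMSS}. In Section 4 we show that
the two problems at the end of \cite{JMSS} are undecidable, modulo large cardinals.

Pseudocompact spaces are understood to be Tychonoff. Any other use of a separation axiom is
stated explicitly; in particular, compactness and countable compactness refer only to open covers.
A space is \emph{crowded} if it is non-empty and has no isolated points, and
\emph{$\kappa$-resolvable} if it has $\kappa$ pairwise disjoint dense subsets.

Two simple facts will be used freely. First, subspaces of $\Delta$-spaces are $\Delta$-spaces.
Second, $X \in \Delta$ if every partition $\{X_n : n<\omega\}$ of $X$ has a point-finite
open expansion, that is, there are open sets $H_n \supset X_n$ such that each point lies in $H_n$
for only finitely many $n$. (Assuming $A_0 = X$, take $X_n = A_n \setminus A_{n+1}$ and
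$U_n = \bigcup_{m \ge n} H_m$.)

\section{Countably compact $\Delta$-spaces}

That countably compact $T_3$ $\Delta$-spaces are compact was noted under PFA in \cite{KL}
and proved in ZFC in \cite[Theorem 2.3]{JMSS}. The latter proof relies on regularity from its
first step, which uses the $\omega$-resolvability of crowded countably compact $T_3$-spaces.
This fails for Hausdorff spaces, see \cite{JSS1}.

We need two lemmas. The first one is a standard closing-off argument.

\begin{lemma}\label{lm:reflect}
If $X$ is countably compact but not compact, then so is some subspace $Y$ of $X$ with
$|Y| \le \mf c$.
\end{lemma}

\begin{proof}
Recall that an arbitrary space is countably compact iff every sequence in it has a cluster point.
Fix an open cover $\mc U$ of $X$ with no finite, hence no countable, subcover, and choose
$x \in U_x \in \mc U$ for each $x \in X$. To each $s \in X^\omega$ assign a cluster point $a(s)$
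of $s$ and a point
$$b(s) \in X \setminus \bigcup \{U_{s(n)} : n<\omega\}.$$
Closing a singleton under $a$ and $b$ in $\omega_1$ steps, we get a non-empty $Y \subset X$ with
$|Y| \le \mf c$ such that $a(s), b(s) \in Y$ for all $s \in Y^\omega$. Closure under $a$ makes $Y$
countably compact. Closure under $b$ shows that the cover $\{U_y : y \in Y\}$ of $Y$ has no finite
subcover.
\end{proof}

The second lemma takes its use of a countably incomplete ultrafilter from Case 1 of the proof
in \cite{JMSS}. By working with a maximal family of closed sets, we avoid the extra
assumptions made there.

\begin{lemma}\label{lm:complete}
Let $Y \in \Delta$, and suppose that there is no measurable cardinal $\le |Y|$. If $\mc F$ is a
maximal centered family of closed subsets of $Y$ and $\bigcap \mc F = \emptyset$, then some
countable subfamily of $\mc F$ has empty intersection.
\end{lemma}

\begin{proof}
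Extend $\mc F$ to an ultrafilter $u$ on the set $Y$. Then $u$ is non-principal, so it is not
$\sigma$-complete, and there are $A_0 \supset A_1 \supset \cdots$ in $u$ with
$\bigcap_n A_n = \emptyset$. Take open sets $U_n \supset A_n$ with $\bigcap_n U_n = \emptyset$.
The closed set $Y \setminus U_n$ is not in $u$, hence not in $\mc F$. By maximality, it is
disjoint from some $F_n \in \mc F$. Thus $\bigcap_n F_n \subset \bigcap_n U_n = \emptyset$.
\end{proof}

\begin{theorem}\label{tm:cc}
Let $X$ be a countably compact space whose subspaces of cardinality at most $\mf c$ are
$\Delta$-spaces. Then $X$ is compact. In particular, every countably compact $\Delta$-space is
compact.
\end{theorem}

\begin{proof}
Otherwise take $Y$ as in Lemma \ref{lm:reflect}. As $Y$ is not compact, it has a maximal centered
family $\mc F$ of closed sets with empty intersection. We have $Y \in \Delta$, and no cardinal
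$\le \mf c$ is measurable. So Lemma \ref{lm:complete} gives a countable centered family of closed
subsets of $Y$ with empty intersection, although $Y$ is countably compact.
\end{proof}

Compact Hausdorff $\Delta$-spaces are scattered \cite{KL0} and have countable tightness \cite{KL}.
By Theorem \ref{tm:cc}, both conclusions hold for all countably compact Hausdorff
$\Delta$-spaces.

\section{Pseudocompact $\Delta$-spaces}

Pseudocompact $\Delta$-spaces need not be compact, as Isbell--Mr\'owka spaces show \cite{KL0},
so here the question is how close they are to being scattered. Leiderman and Tkachuk \cite{LT}
proved that their countable subspaces are scattered, and that the ccc ones have a dense set of
isolated points. In \cite[Section 3]{JMSS} it is conjectured that, in ZFC, every crowded
pseudocompact space is $\omega$-resolvable, and is therefore not a $\Delta$-space.

Even the $2$-resolvability of these spaces, asked about by Comfort and Garc\'ia-Ferreira
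\cite{CG}, has been open in ZFC; see \cite{JSS2} and \cite[Section 6]{Li}. Van Mill \cite{vM}
settled the ccc case. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS2} obtained
$\mf c$-resolvability when the cellularity is less than $\mf c^{+\omega}$, and in general under an
additional set-theoretic hypothesis. For crowded countably compact $T_3$-spaces,
$\omega_1$-resolvability is a theorem of Pytkeev \cite{Py}, see also \cite{JSS1}.

We work in the setting of \cite{JSS2}. A space is \emph{feebly compact} if it has no infinite
locally finite family of open sets. It is \emph{$\pi$-regular} if it is Hausdorff and every
non-empty open set includes the closure of a non-empty open set. Pseudocompact spaces have both
properties, and both are inherited by regular closed subspaces. In a feebly compact space
$\bigcap_n \overline{O_n} \ne \emptyset$ for every decreasing sequence of non-empty open sets $O_n$.
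Consequently, feebly compact $\pi$-regular spaces are Baire.

Our plan is to remove dense meager sets from the space, one after another, $\omega_1$ times.
The next lemma handles the situation in which this process gets stuck. Closures and the words
``meager'' and ``nowhere dense'' refer to $X$.

\begin{lemma}\label{lm:key}
Let $X$ be crowded, feebly compact and $\pi$-regular. Suppose that $V \subset X$ is non-empty and
open, $M \subset X$ is meager, and every meager subset of $G = V \setminus M$ is nowhere dense.
Then some non-empty open subset of $V$ is $\omega_1$-resolvable.
\end{lemma}

\begin{proof}
Singletons are nowhere dense, while $G$ is dense in $V$ because $X$ is Baire. So there is a least
cardinal $\kappa$ such that the union of some $\kappa$ nowhere dense subsets of $G$ is somewhere
dense. Minimality implies that $\kappa$ is regular, and $\kappa > \omega$ by our assumption on $G$.
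Fix nowhere dense sets $E_\alpha \subset G$ for $\alpha<\kappa$ and a non-empty open
$V_0 \subset V$ included in the closure of their union.

By recursion on $\alpha<\kappa$ we define a closed nowhere dense set $N_\alpha$ and a disjoint
family $\mc A_\alpha$ of non-empty open sets whose union is dense in $X$. Put
\begin{equation}\label{eq:N}
N_\alpha = \overline{\bigcup_{\beta<\alpha}
\Big(E_\beta \cup \big(G \setminus \textstyle\bigcup \mc A_\beta\big)\Big)}.
\end{equation}
This is the closure of a union of fewer than $\kappa$ nowhere dense subsets of $G$, so it is
nowhere dense. Let $\mc A_\alpha$ be a maximal disjoint family of non-empty open sets \emph{whose
closures miss} $N_\alpha$. By $\pi$-regularity, $\bigcup \mc A_\alpha$ is dense in $X$.

The sets $N_\alpha$ increase with $\alpha$. Hence the sets
$$L_\delta = N_{\delta+1} \setminus \bigcup \{N_\alpha : \alpha<\delta\},$$
where $\delta$ runs over the limit ordinals below $\kappa$, are pairwise disjoint.

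\smallskip
Claim. If $W \subset V_0$ is non-empty and open, and
$S \subset \{\delta<\kappa : cf(\delta)=\omega\}$ is stationary in $\kappa$, then
$W \cap L_\delta \ne \emptyset$ for some $\delta \in S$.
\smallskip

Cover $M$ by closed nowhere dense sets $M_n$, $n<\omega$. Using $\pi$-regularity, choose non-empty
open sets $W_s$ for $s \in \kappa^{<\omega}$ so that $W_\emptyset = W$ and
$$\overline{W_{s^\frown \alpha}} \subset W_s \setminus (N_\alpha \cup M_{|s|}).$$
Each $W_s$ meets some $E_\beta$, so there is $r(s)<\kappa$ with $W_s \cap N_{r(s)} \ne \emptyset$.
The ordinals $\delta<\kappa$ such that $r(s)<\delta$ for all $s \in \delta^{<\omega}$ form a club.
Take such a $\delta$ in $S$ and an increasing sequence $\langle \alpha_n : n<\omega\rangle$
cofinal in $\delta$. The sets $O_n = W_{\langle \alpha_i : i<n \rangle}$ then satisfy
\begin{equation}\label{eq:O}
O_n \cap N_\delta \ne \emptyset \quad \text{and} \quad
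\overline{O_{n+1}} \subset O_n \setminus (N_{\alpha_n} \cup M_n).
\end{equation}

Each $O_n$ meets infinitely many members of $\mc A_\delta$. Otherwise, since
$\bigcup \mc A_\delta$ is dense, $O_n$ would be covered by the closures of finitely many members of
$\mc A_\delta$, and so would miss $N_\delta$. Thus we may pick distinct $A_n \in \mc A_\delta$ with
$A_n \cap O_n \ne \emptyset$. By feeble compactness there is a point $x$ each of whose
neighbourhoods meets $A_n \cap O_n$ for infinitely many $n$.

As the $O_n$ decrease, $x \in \overline{O_{n+1}}$ for all $n$. So by \eqref{eq:O} we have
$x \in W \setminus M \subset G$ and $x \notin N_\alpha$ for all $\alpha<\delta$. Moreover,
$x \notin \bigcup \mc A_\delta$, because a member of $\mc A_\delta$ is open and meets at most one
$A_n$. Therefore $x \in G \setminus \bigcup \mc A_\delta \subset N_{\delta+1}$ by \eqref{eq:N}.
This shows that $x \in W \cap L_\delta$ and proves the Claim.

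Since $\kappa$ is regular and uncountable, $\{\delta<\kappa : cf(\delta)=\omega\}$ has pairwise
disjoint stationary subsets $S_\xi$, $\xi<\omega_1$. The sets
$V_0 \cap \bigcup \{L_\delta : \delta \in S_\xi\}$ are pairwise disjoint, and by the Claim
each of them is dense in $V_0$.
\end{proof}

\begin{theorem}\label{tm:res}
Every crowded feebly compact $\pi$-regular space is $\omega_1$-resolvable. In particular, every
crowded pseudocompact space is $\omega_1$-resolvable.
\end{theorem}

\begin{proof}
Let $X$ be such a space. It suffices to show that every non-empty open set includes a non-empty
open $\omega_1$-resolvable set, for then the union of a maximal disjoint family of such sets is
$\omega_1$-resolvable and dense in $X$. Suppose that a non-empty open $V$ includes none.

\smallskip
Claim. For every meager $M \subset X$ there is a meager $P \subset V \setminus M$ that is
dense in $V$.
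\smallskip

Call a non-empty open $O \subset V$ good if some meager set $P_O \subset O \setminus M$ is dense in
$O$. If $V' \subset V$ is non-empty and open, then by Lemma \ref{lm:key} the set $V' \setminus M$
has a somewhere dense meager subset, so $V'$ includes a good set. Hence a maximal disjoint family
$\mc O$ of good sets has union dense in $V$, and $P = \bigcup \{P_O : O \in \mc O\}$ is dense in
$V$ too. Write $P_O = \bigcup_n P_{O,n}$ with $P_{O,n}$ nowhere dense. As $\mc O$ is a disjoint
open family, $\bigcup \{P_{O,n} : O \in \mc O\}$ is nowhere dense for each $n$. So $P$ is meager,
proving the Claim.

Now choose meager sets $P_\xi \subset V$, dense in $V$, by recursion on $\xi<\omega_1$: at stage
$\xi$ apply the Claim to the meager set $\bigcup_{\eta<\xi} P_\eta$. These sets show that $V$
itself is $\omega_1$-resolvable, a contradiction.
\end{proof}

In ZFC one cannot replace $\omega_1$ by $\omega_2$ here, as the unit interval shows under CH.
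For $\Delta$-spaces we get the result of \cite{LT} on isolated points without the ccc assumption.

\begin{corollary}\label{co:iso}
The isolated points are dense in every feebly compact $\pi$-regular $\Delta$-space, and so in every
pseudocompact $\Delta$-space.
\end{corollary}

\begin{proof}
If a non-empty open set $V$ contained no isolated point, then by Theorem \ref{tm:res} the space
$\overline V$ would have pairwise disjoint dense subsets $D_n$, $n<\omega$. The dense sets
$\bigcup_{m \ge n} D_m$ decrease and have empty intersection. Since $\overline V$ is Baire, they
witness $\overline V \notin \Delta$.
\end{proof}

Ivanyos and Sz\'ekely \cite{IS} showed that crowded Baire $T_4$ $\Delta$-spaces consistently exist,
relative to a measurable cardinal. So the Baire property alone does not suffice in
Corollary \ref{co:iso}. We now show that the conclusion of the corollary cannot be strengthened to
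``scattered'' either.

We use the following known fact, see \cite{KK} and the proof of \cite[Theorem 3.1]{IS}. If $\kappa$
Cohen reals are added to a model in which $\kappa$ is measurable, then the extension satisfies:
\begin{itemize}
\item[$(*)$] there is a $\sigma$-ideal $\mc I$ on $\kappa$ such that $\mc P(\kappa)/\mc I$ is
isomorphic to the regular open algebra of the Cantor cube $2^\lambda$, where $\lambda = 2^\kappa$.
\end{itemize}
The device of altering generators on sets from $\mc I$, used in the next proof, comes from
\cite{IS}, which in turn builds on Shelah \cite{Sh}.

\begin{lemma}\label{lm:Y}
Assume $(*)$. Then there is a dense $Y \subset 2^\lambda$ such that for every partition
$\{Y_n : n<\omega\}$ of $Y$ there are open sets $H_n \supset Y_n$ in $2^\lambda$, with each point
of $2^\lambda$ belonging to $H_n$ for at most two values of $n$.
\end{lemma}

\begin{proof}
We work in the homeomorphic cube $2^{\lambda \times \omega}$. By $(*)$ there is a surjective Boolean
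homomorphism $e : \mc P(\kappa) \to \RO(2^{\lambda\times\omega})$ that has kernel $\mc I$ and
preserves countable suprema. List as $\{g_\xi : \xi<\lambda\}$ all $\omega$-valued functions whose
domain is in $\mc I$. Choose sets $B_{\xi,n} \subset \kappa$ with
$e(B_{\xi,n}) = \{t : t(\xi,n)=1\}$. As $\dom g_\xi \in \mc I$, we may arrange that
$$B_{\xi,n} \cap \dom g_\xi = g_\xi^{-1}(n).$$
Define $y : \kappa \to 2^{\lambda\times\omega}$ by letting $y(\alpha)(\xi,n) = 1$ iff
$\alpha \in B_{\xi,n}$. Then $e(y^{-1}[C]) = C$ for every clopen $C$, since this holds for the
generators of the clopen algebra. In particular, $Y = y[\kappa]$ is dense.

Given a partition $\{Y_n : n<\omega\}$ of $Y$, put $P_n = y^{-1}[Y_n]$. The open sets $e(P_n)$ are
pairwise disjoint. The cube is ccc, so $e(P_n)$ has a dense subset $O_n$ that is a countable union
of clopen sets. Then $e(y^{-1}[O_n]) = e(P_n)$, and hence
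$Q_n = P_n \setminus y^{-1}[O_n] \in \mc I$.

Take $\xi$ such that $g_\xi$ has domain $\bigcup_n Q_n$ and has value $n$ on $Q_n$. The open sets
$$O'_n = \{t : t(\xi,n) = 1 \text{ and } t(\xi,m)=0 \text{ for all } m<n\}$$
are pairwise disjoint, and $y[Q_n] \subset O'_n$. So $H_n = O_n \cup O'_n$ is as required.
\end{proof}

To put $Y$ inside a pseudocompact $\Delta$-space we use the following ZFC construction.

\begin{lemma}\label{lm:Z}
For every infinite cardinal $\lambda$ there are a locally compact pseudocompact $\Delta$-space $Z$
and a continuous $\pi : Z \to 2^\lambda$ such that $\pi[Z \setminus K]$ is dense in $2^\lambda$
for each compact $K \subset Z$.
\end{lemma}

\begin{proof}
For $t \in 2^\lambda$ write $\supp t = t^{-1}(1)$. Let $T$ be the topological sum of the compact
spaces
$$K_n = \{n\} \times \{t \in 2^\lambda : |\supp t| \le n\}, \qquad n<\omega,$$
and put $\pi(n,t) = t$. The set $D_n = \{(n,t) : |\supp t| = n\}$ consists of isolated points and
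is dense in $K_n$. Let $D = \bigcup_n D_n$.

Call an infinite $A \subset D$ a transversal if $|A \cap D_n| \le 1$ for all $n$. Call a
transversal convergent if the $\pi$-images of its points, listed according to $n$, converge in
$2^\lambda$. The image of a transversal lies in a compact metrizable subcube, so every transversal
includes a convergent one. Fix a maximal almost disjoint family $\mc A$ of convergent transversals.

Let $Z = T \cup \{p_A : A \in \mc A\}$, where $T$ is an open subspace and the basic neighbourhoods
of the new point $p_A$ are the sets $\{p_A\} \cup (A \setminus F)$ with $F$ finite. Then $Z$ is
Hausdorff and is covered by the compact open sets $K_n$ and $\{p_A\} \cup A$. We extend $\pi$
continuously by sending $p_A$ to the limit of $\pi$ along $A$.

An infinite subset of $D$ has infinite intersection with some $K_n$ or, by maximality, with some
$A \in \mc A$. In either case it has an accumulation point. As $D$ is dense, $Z$ is pseudocompact.

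Let $K \subset Z$ be compact. It is covered by finitely many of the above compact open sets, so
$K \cap D_n$ is finite for all large $n$. A non-empty open subset of $2^\lambda$ contains
infinitely many points of $\pi[D_n]$ for all large $n$, and hence it meets $\pi[Z \setminus K]$.

Finally, let $\{Z_m : m<\omega\}$ be a partition of $Z$. Assign to each $z \in Z_m$ the open
neighbourhood
$$O_z = \begin{cases}
\{(n,t') \in K_n : \supp t \subset \supp t'\} & \text{if } z = (n,t),\\
\{p_A\} \cup \big(A \setminus \bigcup_{n<m} K_n\big) & \text{if } z = p_A.
\end{cases}$$
A point $p_A$ lies in $O_z$ only for $z = p_A$. A point of $K_n$ lies in $O_z$ for finitely many
$z \in T$, and it can lie in $O_{p_A}$ with $p_A \in Z_m$ only if $m \le n$. So the sets
$\bigcup \{O_z : z \in Z_m\}$ form a point-finite open expansion of the partition, and
$Z \in \Delta$.
\end{proof}

\begin{theorem}\label{tm:equi}
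If $(*)$ holds, then there is a non-scattered pseudocompact $\Delta$-space. Conversely, if such a
space exists, then some inner model has a measurable cardinal. Thus the existence of such a space is
equiconsistent with that of a measurable cardinal.
\end{theorem}

\begin{proof}
Assume $(*)$, and take $Y$, $Z$ and $\pi$ from the last two lemmas. Let
$Z^+ = Z \cup \{\infty\}$ be the one-point compactification of $Z$, and put
$$\Gamma = \{(\pi(z),z) : z \in Z\}, \qquad
X = \Gamma \cup (Y \times \{\infty\}) \subset 2^\lambda \times Z^+.$$
Then $\Gamma$ is homeomorphic to $Z$ and open in $X$. It is dense in $X$ by the property of $\pi$
in Lemma \ref{lm:Z}. Hence $X$ is pseudocompact. It is not scattered, because $Y$ is dense in
$2^\lambda$ and therefore crowded.

Consider a partition $\{X_n : n<\omega\}$ of $X$. Its trace on $\Gamma$ has a point-finite open
expansion $\{G_n : n<\omega\}$ in $\Gamma$, by the proof of Lemma \ref{lm:Z}. Let $H_n$ be given by
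Lemma \ref{lm:Y} for the sets $Y_n = \{t \in Y : (t,\infty) \in X_n\}$. Then the sets
$G_n \cup \big(X \cap (H_n \times Z^+)\big)$ form a point-finite open expansion of the partition.
So $X \in \Delta$.

For the converse, let $Y$ be a crowded subspace of a pseudocompact $\Delta$-space $X$. By
\cite[Corollary 3.2]{JMSS}, the existence of a crowded Baire $T_1$ $\Delta$-space yields an inner
model with a measurable cardinal. So it is enough to see that $Y$ is Baire, which is a routine
extension of the result of \cite{LT} on countable subspaces.

If $Y$ is not Baire, then some non-empty $Y' \subset Y$ is meager in itself. So there is a
decreasing sequence of dense subsets $A_n$ of $Y'$ with empty intersection. Let $U_n \supset A_n$
be open in $X$. Starting from $O_0 = X$, choose open sets $O_n$ meeting $Y'$ with
$\overline{O_{n+1}} \subset O_n \cap U_n$. This is possible because $X$ is regular and $O_n$ meets
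$A_n$. Then $\emptyset \ne \bigcap_n \overline{O_n} \subset \bigcap_n U_n$, contradicting
$X \in \Delta$.
\end{proof}

When CH fails, Theorem \ref{tm:res} gives fewer dense sets than the conditional results of
\cite{JSS2}. Our method does not settle the following question, whose countably compact case is
part of \cite[Problem 3.7]{JSS1}.

\begin{problem}
Is it provable in ZFC that all crowded pseudocompact spaces are $\mf c$-resolvable?
\end{problem}

\section{Hereditarily Lindel\"of $\Delta$-spaces}

It is shown in \cite{JMSS} that a $\Delta$-space has fewer than $\mf c$ points if it is
hereditarily separable, or hereditarily Lindel\"of of weight at most $\mf c$. Problems 4.3 and 4.4
of that paper ask if the same holds for all $T_2$ or $T_3$ $\Delta$-spaces that are hereditarily
Lindel\"of or have countable spread, respectively.

A related question concerns \emph{$Q$-spaces}, the non-$\sigma$-discrete spaces in which all
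subsets are $G_\delta$. These are $\Delta$-spaces: if the sets $A_n = \bigcap_k U_{n,k}$ decrease
and each $U_{n,k}$ is open, take $U_n = \bigcap_{m,k \le n} U_{m,k}$. Balogh constructed a $T_3$
$Q$-space in ZFC \cite{Ba}, and he asked if there is a Lindel\"of one in ZFC; see \cite{MS} and
\cite[Problem 4.1]{IS}. By \cite[Theorem 4.2]{IS}, a $T_3$ Lindel\"of $Q$-space of weight at most
$\mf c$ has cardinality less than $cf(\mf c)$.

We first show that the restriction on the weight cannot be dropped from these results. The forcing
is of the kind introduced by Prikry \cite{Pr} and by Hajnal and Juh\'asz \cite{HJ}, who used it to
get hereditarily Lindel\"of spaces of large weight. What we add is the coding of all subsets as
$G_\delta$-sets.

\begin{theorem}\label{tm:HL}
It is consistent with CH that there is a zero-dimensional Hausdorff, hereditarily Lindel\"of
$Q$-space of cardinality $\mf c$.
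\end{theorem}

\begin{proof}
Start with a model of GCH. By a \emph{task} we mean a sequence
$\langle \varepsilon_k : k<\omega\rangle$ of finite partial functions from $\omega_2$ to
$2^{<\omega}$ with pairwise disjoint domains. A function \emph{fulfils} the task if it extends some
$\varepsilon_k$.

A condition is a quadruple $p = (a^p,\gamma^p,f^p,\mc T^p)$, where $a^p \subset \omega_2$ is
countable, $\gamma^p<\omega_1$, $f^p : a^p \times \gamma^p \to 2^{<\omega}$, and $\mc T^p$ is a
countable set of tasks whose terms have domains included in $a^p$. We put $q \le p$ if each
component of $q$ includes the corresponding one of $p$, and $f^q(\cdot,\beta)$ fulfils every task
in $\mc T^p$ whenever $\gamma^p \le \beta<\gamma^q$.

The componentwise union of a decreasing $\omega$-sequence of conditions is a lower bound for it, so
the forcing is $\sigma$-closed. By CH and the $\Delta$-system lemma, any $\omega_2$ conditions
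include two, $p$ and $q$, such that $\gamma^p = \gamma^q$ and $f^p \cup f^q$ is a function. Their
componentwise union extends both. So the forcing is $\omega_2$-cc, and it has size $\omega_2$. Hence
it preserves cardinals, CH and $2^{\omega_1} = \omega_2$, and it adds no new tasks.

We can enlarge $a^p$ freely, extending $f^p$ arbitrarily, and after that we can add any given task
to $\mc T^p$. We can also increase $\gamma^p$ to any larger countable ordinal. To do so, go through
the countably many tasks in $\mc T^p$ and pick one term from each, so that the chosen terms have
pairwise disjoint domains. Extend their union to a function on $a^p$, and use it as $f(\cdot,\beta)$
for all new $\beta$. Consequently, the generic function
$F : \omega_2 \times \omega_1 \to 2^{<\omega}$ has the following property:
\begin{itemize}
\item[$(\dagger)$] each task is fulfilled by $F(\cdot,\beta)$ for all but countably many
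$\beta<\omega_1$.
\end{itemize}

In the extension, enumerate $\mc P(\omega_1)$ as $\{A_\xi : \xi<\omega_2\}$. Let
$h_\xi(\beta) \in 2^\omega$ be the finite sequence $F(\xi,\beta)$ followed by all $1$'s if
$\beta \in A_\xi$, and by all $0$'s otherwise. Let $X$ be $\omega_1$ with the coarsest topology that
makes every $h_\xi : \omega_1 \to 2^\omega$ continuous. These maps separate points, so $X$ is
zero-dimensional and Hausdorff. Each $A_\xi$ is a $G_\delta$-set, being the preimage under $h_\xi$
of the set of sequences with infinitely many $1$'s. A base for $X$ consists of the sets
$$[\varepsilon] = \{\beta : \varepsilon(\xi) \subset h_\xi(\beta)
\text{ for all } \xi \in \dom \varepsilon\},$$
where $\varepsilon$ is a finite partial function from $\omega_2$ to $2^{<\omega}$. Note that
$\varepsilon \subset F(\cdot,\beta)$ implies $\beta \in [\varepsilon]$.

Suppose that $X$ is not hereditarily Lindel\"of. Then there are points
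$x_\alpha \in [\varepsilon_\alpha]$ for $\alpha<\omega_1$ such that
$x_\beta \notin [\varepsilon_\alpha]$ whenever $\alpha<\beta$. After thinning out, the domains of
the $\varepsilon_\alpha$ form a $\Delta$-system, and all $\varepsilon_\alpha$ have the same
restriction $\varepsilon$ to its root. Then
$\langle \varepsilon_k \setminus \varepsilon : k<\omega \rangle$ is a task. The points $x_\beta$ are
distinct, so by $(\dagger)$ there are $k<\omega \le \beta$ with
$x_\beta \in [\varepsilon_k \setminus \varepsilon]$. Since also $x_\beta \in [\varepsilon]$, we get
$x_\beta \in [\varepsilon_k]$, a contradiction.

Finally, $X$ is uncountable and hereditarily Lindel\"of, so it is not $\sigma$-discrete.
\end{proof}

For the opposite direction we need the case $\kappa = \omega_1$ of \cite[Theorem 4.1]{JMSS}, with
the countable sets replaced by an arbitrary $\sigma$-ideal. The proof is the same.

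\begin{lemma}\label{lm:ideal}
Let $\mc I$ be a proper $\sigma$-ideal on a space $X$, and let $\mc A$ be a family of at most
$\omega_1$ uncountable subsets of $X$. If every closed set not in $\mc I$ includes a member of
$\mc A$, then $X \notin \Delta$.
\end{lemma}

\begin{proof}
By a recursion of length at most $\omega_1$, choose pairwise distinct points $x(A,m) \in A$ for
$A \in \mc A$ and $m<\omega$. The sets $S_n = \{x(A,m) : A \in \mc A,\ m \ge n\}$ decrease and have
empty intersection. If $U_n \supset S_n$ is open, then $X \setminus U_n$ includes no member of
$\mc A$, so it is in $\mc I$. Hence $\bigcap_n U_n \ne \emptyset$.
\end{proof}

An \emph{$\omega_1$-dense ideal} on $\omega_1$ is a proper $\sigma$-ideal $\mc I$ containing all
singletons such that $\mc P(\omega_1)/\mc I$ has a dense subset of size $\omega_1$. Woodin proved,
starting from an almost huge cardinal, that the existence of such an ideal is consistent with CH;
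see \cite{Fo}.

\begin{theorem}\label{tm:dense}
If there is an $\omega_1$-dense ideal on $\omega_1$, then every hereditarily Lindel\"of
$\Delta$-space is countable. If CH also holds, then every $\Delta$-space of countable spread is
countable.
\end{theorem}

\begin{proof}
Suppose that the first statement fails. Passing to a subspace, we get a hereditarily Lindel\"of
$X \in \Delta$ whose underlying set is $\omega_1$. Let $\mc I$ be an $\omega_1$-dense ideal, and
choose sets $P_\xi \notin \mc I$ for $\xi<\omega_1$ such that each $B \notin \mc I$ satisfies
$P_\xi \setminus B \in \mc I$ for some $\xi$. Put
$$O_\xi = \bigcup \{O \subset X : O \text{ is open and } O \cap P_\xi \in \mc I\}.$$
Countably many of these sets $O$ already cover $O_\xi$, so $O_\xi \cap P_\xi \in \mc I$. Therefore
$F_\xi = X \setminus O_\xi$ is not in $\mc I$, and so it is uncountable.

If $F \notin \mc I$ is closed, take $\xi$ with $P_\xi \setminus F \in \mc I$. Then
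$X \setminus F \subset O_\xi$, that is, $F_\xi \subset F$. Lemma \ref{lm:ideal}, applied to
$\{F_\xi : \xi<\omega_1\}$, now gives $X \notin \Delta$, a contradiction.

Next assume CH as well, and let $X \in \Delta$ be uncountable and of countable spread. By the first
part $X$ is not hereditarily Lindel\"of, so it has a subspace $Y$ that is right-separated in type
$\omega_1$. An uncountable left-separated subspace of $Y$ would include an uncountable discrete
one, so $Y$ is hereditarily separable. Thus $Y$ has at most $\omega_1^\omega = \omega_1$ closed sets.
Lemma \ref{lm:ideal}, applied to the ideal of countable sets and the family of uncountable closed
sets, gives $Y \notin \Delta$, again a contradiction.
\end{proof}

\begin{corollary}
Assume that the existence of an almost huge cardinal is consistent. Then ZFC + CH decides neither
Problem 4.3 nor Problem 4.4 of \cite{JMSS}, and it does not decide whether there is a Lindel\"of
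$Q$-space.
\end{corollary}

\begin{proof}
The space of Theorem \ref{tm:HL} is a $T_3$ Lindel\"of $Q$-space and a counterexample to both
problems. In Woodin's model both problems have an affirmative answer by Theorem \ref{tm:dense}.
Moreover, a Lindel\"of $Q$-space is an uncountable $\Delta$-space, and it is hereditarily Lindel\"of
because all of its subsets are $F_\sigma$. So there is no such space in that model.
\end{proof}

We do not know if the large cardinal assumption is needed.

\begin{problem}
Is it consistent, relative to ZFC alone, that all hereditarily Lindel\"of $\Delta$-spaces are
countable?
\end{problem}

\end{document}
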